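\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\girth}{girth}
\DeclareMathOperator{\diam}{diam}
\newcommand{\N}{\mathbb N}
\newcommand{\one}{\mathbf 1}

\title[Girth, property A and embeddings in groups]{The girth threshold for embedding graphs in groups, and a space with property A which embeds in no group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gromov and Osajda constructed groups without Yu's property A by placing expanders of logarithmic girth in Cayley graphs. We show that logarithmic girth is the exact threshold for this to be always possible, by any method. For every smaller order of growth there is an expander with at least that girth, no subsequence of which embeds, even weakly, in any group. When $g$ lies between $\sqrt{\log N}$ and a small multiple of $\log N$, we show that $N^{\Theta(1/g)}$ generators are needed, in the worst case, to embed a graph of bounded degree with $N$ vertices and girth $g$. We also construct a graph of bounded degree, asymptotic dimension one and subexponential growth which does not coarsely embed in any countable group.
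\end{abstract}

\maketitle

Property A, introduced in \cite{Yu}, is a form of amenability which makes sense for any metric space. Brodzki, Niblo and Wright \cite{BNW} proved that it is equivalent to the vanishing of a Johnson class in a cohomology theory defined from the metric alone. One would like to know how much more general such a theory of spaces is than the theory of groups, that is, which spaces of bounded geometry are coarse subspaces of countable groups. This problem goes back to \cite{DGLY}, and was studied by the same three authors in \cite{BNWtrans}.

Property A passes to subspaces, so an embedding theorem turns spaces without property A into non-exact groups. For an expander the following weak kind of embedding is enough for this purpose.

\begin{defn}
Let $G$ be a group and let $S$ be a finite symmetric subset containing the identity. An \emph{$S$-map} from a graph $X$ to $G$ is a function $f$ on the vertices such that $f(x)^{-1}f(y)\in S$ whenever $x,y$ are adjacent. If $X$ is finite we put
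\[
\delta(f)=\max_{h\in G}\frac{|f^{-1}(h)|}{|X|}.
\]
A sequence of finite graphs $X_n$ \emph{weakly embeds} in $G$ if for some $S$ there are $S$-maps $f_n:X_n\to G$ with $\delta(f_n)\to 0$.
\end{defn}

A coarse embedding of a sequence of graphs will mean a sequence of maps with common control functions. For connected graphs of bounded degree, a coarse embedding in a countable group consists of $S$-maps, for a single $S$, with fibres of bounded cardinality. So it is a weak embedding if $|X_n|\to\infty$.

Gromov \cite{Gromov} showed that suitable expanders weakly embed in finitely generated groups. Osajda \cite{Osajda} strengthened this as follows.

\begin{thm*}
Let $X_n$ be finite connected graphs of bounded degree, with $\girth X_n\to\infty$ and with $\diam X_n/\girth X_n$ bounded. Then a subsequence embeds isometrically in a Cayley graph of a finitely generated group.
\end{thm*}

For an expander the hypothesis says that the girth is at least a constant multiple of $\log|X_n|$. It is used to produce a small cancellation labelling, and one might hope that some other construction would need only that the girth tends to infinity. In this paper we show that there is no such construction. A lower bound $\girth X_n\geq\gamma(|X_n|)$, with $\gamma$ non-decreasing, guarantees that a subsequence embeds in a group, coarsely or weakly, if and only if $\liminf\gamma(N)/\log N>0$, Theorem \ref{threshold}.

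The obstruction is quantitative, Theorem \ref{concentration}. For girth at least $\sqrt{\log N}$ it shows that small cancellation uses, up to a power, as few generators as any embedding theorem could, Theorem \ref{generators}. It is also strong enough to survive subdivision of the edges, which destroys the expansion. In this way we obtain a graph with property A, indeed of asymptotic dimension one, which is not a coarse subspace of any countable group, Theorem \ref{propA}. Finally we show that the translation invariant of \cite{BNWtrans} is non-trivial on our expanders, Theorem \ref{kappa}.

The construction is as follows. We begin with a Ramanujan graph on $N$ vertices, and join each vertex to the end of an independent random walk of length $r$. These shortcuts carry about $rN$ bits of information. An $S$-map with small fibres would predict them from the labels of the original edges, about $N\log|S|$ bits, and the relations of length at most $r+1$ in the group, about $|S|^r$ bits. This is impossible if $1\ll r\ll\log N$.

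The closest earlier arguments also use counting. The finite subgraphs of one Cayley graph form a class of at most exponential growth \cite{TW2}, from which it follows that the union of \emph{all} finite cubic graphs embeds in no group. This bound was combined with Osajda's theorem in \cite{TW7}, and Tucker-Drob \cite{TD} has recently shown that no finitely generated group coarsely contains all the others. Here we have to defeat all groups at once with a single graph of each size, and we do so by counting the possible short relations together with the labellings. Our examples can have exponential subgraph growth, as we explain at the end of Section \ref{sec-threshold}. The number of generators needed for a small cancellation labelling was optimised by Esperet and Giocanti \cite{EG}; our lower bounds make no assumption on the presentation.

We do not characterise the individual spaces which embed in groups, nor do we decide exactness for any particular group. For graphs of girth below $\sqrt{\log N}$ we do not determine the number of generators needed.

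Graphs are simple and are identified with their vertex sets. Logarithms are natural.

\section{Patterns on a Ramanujan graph}

We will use the graphs $X^{5,q}$ of Lubotzky, Phillips and Sarnak \cite{LPS}. For each prime $q\equiv 1 \pmod{20}$ this is a connected $6$-regular graph $Y$ with $N=q(q^2-1)/2$ vertices. Its girth is at least $2\log_5q\geq\frac25\log N$, and its adjacency operator has norm at most $2\sqrt5$ on the functions of mean zero. We call such a number $N$ a \emph{Ramanujan size}.

Let $\mu$ be the uniform probability measure on $Y$, let $P$ be the transition operator of the simple random walk, and put $\lambda=3/4$. Since $2\sqrt5/6<\lambda$, for all $A,B\subseteq Y$ and $t\geq0$ we have
\begin{equation}\label{mixing}
\bigl|\langle\one_A,P^t\one_B\rangle_{L^2(\mu)}-\mu(A)\mu(B)\bigr|\leq\lambda^t\sqrt{\mu(A)\mu(B)}.
\end{equation}
Taking $A$ and $B$ to be points gives
\begin{equation}\label{heat}
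P^t(x,y)\leq N^{-1}+\lambda^t .
\end{equation}

\begin{defn}
A pair of integers $(g,K)$ is \emph{admissible} for $N$ if $K\geq2$ and
\[
5\log K\leq g\leq\frac{\log N}{15\log K}.
\]
\end{defn}

In this section and the next we fix $Y$ and an admissible pair, and we put $r=15g$. We have $\lambda^{15}<1/72$ and $\log72>21/5$, so admissibility gives
\begin{equation}\label{numbers}
g\geq4,\qquad K^r\leq N,\qquad \lambda^r\leq72^{-g}\leq K^{-21},\qquad \girth Y>g .
\end{equation}
A \emph{walk} will mean a sequence $(x_0,\dots,x_r)$ in which consecutive vertices are adjacent in $Y$.

\begin{defn}
Let $2\leq k\leq K$. A \emph{$k$-pattern} is a pair $(\ell,W)$, where $\ell$ is a function from the $6N$ directed edges of $Y$ to $\{1,\dots,k\}$, and $W\subseteq\{1,\dots,k\}^r$. The pattern \emph{accepts} the walk $(x_0,\dots,x_r)$ if
\[
\bigl(\ell(x_0,x_1),\dots,\ell(x_{r-1},x_r)\bigr)\in W .
\]
It is \emph{sparse} if the proportion of all walks which it accepts is at most $k^{-19}$.
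\end{defn}

A pattern retains all that we will need to know about a map to a group. Although there are uncountably many finitely generated groups, there are few patterns.

\begin{lemma}\label{maptopattern}
Let $f:Y\to G$ be an $S$-map, where $|S|\leq k$ and $2\leq k\leq K$, and suppose that $\delta(f)\leq k^{-21}$. Then there is a sparse $k$-pattern which accepts exactly those walks for which $f(x_0)^{-1}f(x_r)\in S$.
\end{lemma}

\begin{proof}
Identify $S$ with a subset of $\{1,\dots,k\}$. Put $\ell(x,y)=f(x)^{-1}f(y)$, and let $W$ consist of the $r$-tuples of elements of $S$ whose product lies in $S$. The product of the labels along a walk is $f(x_0)^{-1}f(x_r)$, so this pattern accepts the required walks.

For $h\in G$ let $A_h=f^{-1}(h)$. By (\ref{mixing}), the proportion of walks accepted is
\[
\sum_{s\in S}\sum_{h\in G}\langle\one_{A_h},P^r\one_{A_{hs}}\rangle
\leq\sum_{s\in S}\sum_{h\in G}\Bigl(\mu(A_h)\mu(A_{hs})+\lambda^r\sqrt{\mu(A_h)\mu(A_{hs})}\Bigr).
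\]
For fixed $s$ the first terms sum to at most $\delta(f)$. By the Cauchy--Schwarz inequality the second terms sum to at most $\lambda^r$. Using (\ref{numbers}), the total is at most $k(\delta(f)+\lambda^r)\leq2k^{-20}\leq k^{-19}$.
\end{proof}

\section{Random shortcuts}

For each $x\in Y$ choose a walk $w_x$ uniformly among those starting at $x$, the choices being independent. Let $y_x$ be its last vertex.

\begin{lemma}\label{union}
With probability at least $1-N2^{-N}$ the following holds. For every $k$ with $2\leq k\leq K$, every sparse $k$-pattern accepts fewer than $N/2$ of the walks $w_x$.
\end{lemma}

\begin{proof}
Fix a sparse $k$-pattern and put $\tau=k^{19}$. Let $p_x$ be the probability that $w_x$ is accepted, and let $M$ be the number of $x$ for which this happens. As $Y$ is regular, sparseness says that $\sum_xp_x\leq N/\tau$. By independence
\[
\mathbb E\,\tau^M=\prod_x\bigl(1+(\tau-1)p_x\bigr)\leq e^N,
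\]
and hence $\mathbb P(M\geq N/2)\leq(ek^{-19/2})^N$.

The number of $k$-patterns is $k^{6N}2^{k^r}$, which is at most $(2k^6)^N$ by (\ref{numbers}). So the probability that the assertion fails for a given $k$ is at most $(2ek^{-7/2})^N\leq2^{-N}$. There are fewer than $N$ values of $k$.
\end{proof}

We now add the edges $\{x,y_x\}$ to $Y$, omitting those which would spoil the degree or the girth. The rule for the girth is the familiar greedy one. Order the vertices and consider them in turn. At the turn of $x$ we add the edge $\{x,y_x\}$ unless
\begin{enumerate}
\item[(a)] $y_{x'}=y_x$ for at least ten earlier vertices $x'$, or
\item[(b)] $y_x$ is within distance $g$ of $x$ in the graph constructed so far.
\end{enumerate}
Let $X$ be the resulting graph.

\begin{lemma}\label{greedy}
The graph $X$ has degree at most $17$ and girth greater than $g$. With probability at least $3/5$, an edge is added at the turns of at least $N/2$ vertices.
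\end{lemma}

\begin{proof}
A vertex has six edges in $Y$. It receives at most one new edge at its own turn, and by (a) at most ten at other turns. A cycle in $X$ either lies in $Y$, or has an edge which was added last. In both cases its length exceeds $g$, by (\ref{numbers}) and (b) respectively.

Fix $x$. Since $P^r$ is doubly stochastic, the expected number of $x'\neq x$ with $y_{x'}=y_x$ is
\[
\sum_yP^r(x,y)\sum_{x'\neq x}P^r(x',y)\leq1 .
\]
So (a) has probability at most $1/10$. The graph constructed before the turn of $x$ is independent of $w_x$, and its ball of radius $g$ about $x$ has at most $18^g$ vertices. We have $N\geq2^{15g}\geq72^g$, so by (\ref{heat}) and (\ref{numbers}) the probability of (b) is at most
\[
18^g(N^{-1}+\lambda^r)\leq2\cdot4^{-g}<1/10 .
\]
Thus the expected number of turns at which no edge is added is at most $N/5$. By Markov's inequality this number exceeds $N/2$ with probability at most $2/5$.
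\end{proof}

\begin{prop}\label{graph}
There is a graph $X$ obtained by adding edges to $Y$, of degree at most $17$ and girth greater than $g$, with the following property. For $2\leq k\leq K$, no sparse $k$-pattern accepts all the walks whose endpoints are adjacent in $X$.
\end{prop}

\begin{proof}
As $2/5+N2^{-N}<1$, we can choose the walks $w_x$ so that the conclusions of Lemmas \ref{union} and \ref{greedy} both hold. At least $N/2$ of these walks have endpoints adjacent in $X$, while a sparse pattern accepts fewer than $N/2$ of them.
\end{proof}

We choose one such graph and denote it by $X(N,g,K)$.

\begin{thm}\label{concentration}
Let $2\leq k\leq K$. For every group $G$ and every $S\subseteq G$ with $|S|\leq k$, every $S$-map $f:X(N,g,K)\to G$ satisfies
\[
\delta(f)>k^{-21}.
\]
\end{thm}

\begin{proof}
If not, apply Lemma \ref{maptopattern} to $f$, regarded as an $S$-map on $Y$. If the endpoints of a walk are adjacent in $X$ then $f(x_0)^{-1}f(x_r)\in S$, so the resulting sparse pattern accepts the walk. This contradicts Proposition \ref{graph}.
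\end{proof}

\begin{remark}
It follows that $f$ is concentrated near one point. Let $A=f^{-1}(h)$ be a largest fibre, and let $B$ be the set of $x$ with $f(x)\notin hS^t$. No path of length $t$ joins $A$ to $B$, so (\ref{mixing}) gives $\mu(A)\mu(B)\leq\lambda^{2t}$. Hence $\mu(B)\leq k^{21}(9/16)^t$.
\end{remark}

We will use the theorem for the following values of the parameters. Suppose that $N$ is a Ramanujan size and that $g$ is an integer with
\begin{equation}\label{range}
\sqrt{\log N}\leq g\leq\tfrac1{11}\log N .
\end{equation}
Put $K=\lfloor N^{1/(15g)}\rfloor$. Then $K\geq2$ since $11/15>\log2$, and $5\log K\leq(\log N)/(3g)\leq g$. So $(g,K)$ is admissible, and we abbreviate $X(N,g,K)$ to $X(N,g)$.

\begin{corollary}\label{expander}
Let $N_n\to\infty$ be Ramanujan sizes, and let $g_n$ satisfy \textup{(\ref{range})} with $g_n/\log N_n\to0$. Then the graphs $X(N_n,g_n)$ form an expander, and no subsequence of it weakly embeds in any group.
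\end{corollary}

\begin{proof}
The degrees are bounded, and adding edges does not decrease the Cheeger constant, so the graphs form an expander. The corresponding numbers $K_n$ tend to infinity. Hence for any $k\geq2$ and all large $n$, every $S$-map on $X(N_n,g_n)$ with $|S|\leq k$ has $\delta(f)>k^{-21}$.
\end{proof}

\section{The girth threshold}\label{sec-threshold}

To see that these results are sharp we need Osajda's theorem as stated in the introduction, and also its quantitative form for one graph. The following is the labelling of \cite[Section 2.2]{Osajda}, with small cancellation constant $1/24$, combined with the embedding theorem for graphical small cancellation presentations \cite{Gromov,Ollivier}.

\begin{thm*}
Let $\Theta$ be a finite connected graph of degree at most $D$, with $48\leq\girth\Theta<\infty$ and $\diam\Theta\leq A\girth\Theta$. Then $\Theta$ embeds isometrically in the Cayley graph of a group on at most $\lceil(4De^4)^{16+192A}\rceil$ generators.
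\end{thm*}

The hypothesis on the diameter is easily exchanged for one on the number of vertices.

\begin{lemma}\label{cone}
Let $X$ be a connected graph with $N\geq2$ vertices, degree at most $D\geq2$ and girth at least $g$, where $g$ is a positive integer. Then $X$ is a subgraph of a finite connected graph $\Theta$ of degree at most $D+1$ such that
\[
g\leq\girth\Theta<\infty,\qquad\diam\Theta\leq2g+2\lceil\log_2N\rceil,
\]
and $d_\Theta(x,y)\geq\min\{d_X(x,y),2g\}$ for all $x,y\in X$.
\end{lemma}

\begin{proof}
Take a rooted binary tree with $N$ leaves and depth $\lceil\log_2N\rceil$. Join its leaves bijectively to the vertices of $X$ by disjoint paths of length $g$. Every vertex is then within $g+\lceil\log_2N\rceil$ of the root. A cycle which is not contained in $X$ must traverse two of the new paths, and such cycles exist. Likewise a simple path between vertices of $X$ either lies in $X$ or traverses two of the new paths.
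\end{proof}

We can now identify the threshold.

\begin{thm}\label{threshold}
Let $\gamma:\N\to[0,\infty)$ be non-decreasing. Then the following are equivalent:
\begin{enumerate}
\item Every sequence of finite connected graphs $X_n$ of bounded degree, with $|X_n|\to\infty$ and $\girth X_n\geq\gamma(|X_n|)$, has a subsequence which coarsely embeds in a finitely generated group.
\item Every expander $X_n$ with $\girth X_n\geq\gamma(|X_n|)$ has a subsequence which weakly embeds in some group.
\item $\liminf\limits_{N\to\infty}\gamma(N)/\log N>0$.
\end{enumerate}
\end{thm}

\begin{proof}
We noted in the introduction that a coarse embedding is a weak embedding, so (1) implies (2).

Suppose that (3) fails, and choose $M_n\to\infty$ with $\gamma(M_n)/\log M_n\to0$. By the prime number theorem for arithmetic progressions, for all large $n$ there is a Ramanujan size $N_n$ with $\sqrt{M_n}\leq N_n\leq M_n$. Put
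\[
g_n=\bigl\lceil\max\{\gamma(M_n),\sqrt{\log N_n}\}\bigr\rceil .
\]
Then $g_n/\log N_n\to0$, so (\ref{range}) holds for large $n$. The girth of $X(N_n,g_n)$ exceeds $\gamma(M_n)\geq\gamma(N_n)$, and Corollary \ref{expander} shows that (2) fails. Hence (2) implies (3).

Now assume (3), and let $X_n$ be as in (1). There is $c>0$ such that $X_n$ has girth at least $g_n=\lfloor c\log|X_n|\rfloor$ for all large $n$. Lemma \ref{cone} gives graphs $\Theta_n\supseteq X_n$ of bounded degree, whose girths tend to infinity and whose ratios of diameter to girth are bounded. By Osajda's theorem a subsequence of the $\Theta_n$ embeds isometrically in a finitely generated group. We have
\[
\min\{d_{X_n}(x,y),2g_n\}\leq d_{\Theta_n}(x,y)\leq d_{X_n}(x,y).
\]
Since each $X_n$ is finite and $g_n\to\infty$, the inclusions $X_n\to\Theta_n$ form a coarse embedding. This proves (1).
\end{proof}

For a finite graph $X$, let $m(X)$ be the least value of $|S|$ for which there is an injective $S$-map from $X$ to some group.

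\begin{thm}\label{generators}
There is a constant $C$ with the following property. Let $N$ be a Ramanujan size and let $g\geq48$ be an integer satisfying \textup{(\ref{range})}. Then
\[
N^{1/(15g)}<\max_X m(X)\leq N^{C/g},
\]
where $X$ ranges over the connected graphs with $N$ vertices, degree at most $17$ and girth at least $g$.
\end{thm}

\begin{proof}
Let $K=\lfloor N^{1/(15g)}\rfloor$. An injective map on $X(N,g)$ has $\delta(f)=1/N\leq K^{-21}$, by (\ref{numbers}). So Theorem \ref{concentration} gives $m(X(N,g))\geq K+1$, which is the lower bound.

For the upper bound apply Lemma \ref{cone} to $X$. The graph $\Theta$ satisfies the hypotheses of the quantitative form of Osajda's theorem with $D=18$ and $A=2+2\lceil\log_2N\rceil/g$. As $g\leq\log N$, the number $A$ is at most a constant multiple of $(\log N)/g$. We take $S$ to consist of the generators, their inverses and the identity.
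\end{proof}

\begin{remark}
Corollary \ref{expander} cannot be obtained from the bound of \cite{TW2} on the number of subgraphs of a Cayley graph. Suppose that $N_n\geq2^n$ and $g_n\geq(\log N_n)^{2/3}$. We claim that the graphs $X(N_n,g_n)$ contain altogether only $e^{O(v)}$ isomorphism types of connected subgraphs with $v$ vertices.

A graph of degree at most $17$ has $e^{O(v)}$ such subgraphs through each vertex, so the graphs with $\log N_n\leq v$ contribute $e^{O(v)}$ in total. Every other subgraph has girth at least $v^{2/3}$. Using a maximal $v^{2/3}/5$-separated set, we can divide it into $O(v^{1/3})$ connected pieces of radius at most $v^{2/3}/5$. For large $v$ each piece induces a tree, and two pieces are joined by at most one edge. The subgraph is therefore a tree with $O(v^{2/3})$ additional edges, and there are at most $4^vv^{O(v^{2/3})}$ of these.
\end{remark}

\section{A space with property A which embeds in no group}

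The graphs constructed so far are expanders, and so are far from having property A. At the other extreme, every graph of polynomial growth coarsely embeds in some $\mathbb Z^d$, by a theorem of Bernshteyn and Yu \cite{BY}. We now show that neither finite asymptotic dimension nor subexponential growth ensures an embedding in a group.

Recall that an \emph{$R$-component} of a subset of a metric space is a maximal part of it in which any two points are joined by a chain with steps of length at most $R$. A space has asymptotic dimension at most one if, for each $R$, it is the union of two sets whose $R$-components have uniformly bounded diameter.

\begin{thm}\label{propA}
Let $2/3<\alpha<1$. There is a connected graph $Z$ of degree at most $19$ such that:
\begin{enumerate}
\item $Z$ has asymptotic dimension one.
\item For some $C$, every ball of radius $R\geq1$ in $Z$ has at most $\exp(CR^\alpha)$ vertices.
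\item Every $S$-map from $Z$ to a group has fibres of unbounded cardinality.
\end{enumerate}
In particular $Z$ has property A, and it does not coarsely embed in any countable group.
\end{thm}

\begin{proof}
Put $\beta=(1-\alpha)/\alpha$, so that $0<\beta<1/2$. Take an increasing sequence of Ramanujan sizes $N_n$, large enough that $g_n=\lceil\sqrt{\log N_n}\,\rceil$ satisfies (\ref{range}), and let $X_n=X(N_n,g_n)$. The corresponding numbers $K_n$ satisfy $\log K_n\geq\frac1{16}\sqrt{\log N_n}$ for large $n$. Let $Z_n$ be obtained from $X_n$ by replacing each edge with a path of length
\[
L_n=\lceil(\log N_n)^\beta\rceil .
\]
We form $Z$ from the ray $\N$ by identifying one vertex of $X_n\subseteq Z_n$ with the point $2^n$, for each $n$.

We first prove (3). Let $f$ be an $S$-map on $Z$. If $|S|=1$ then $f$ is constant, so assume that $|S|\geq2$. The restriction of $f$ to the vertices of $X_n$ is an $S^{L_n}$-map on $X_n$. Since $\beta<1/2$, we have $|S|^{L_n}\leq K_n$ for all large $n$. By Theorem \ref{concentration}, $f$ has a fibre with more than $N_n|S|^{-21L_n}$ elements, and this number tends to infinity.

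For (1), fix an integer $R\geq1$, and call a vertex \emph{special} if its degree is not two. As $L_n\to\infty$, all but finitely many special vertices are at distance at least $10R$ from every other special vertex. Call the remaining ones \emph{exceptional}. Extend the set of non-exceptional special vertices to a maximal $10R$-separated set $A$, and let $U$ be the union of the balls of radius $2R$ about the points of $A$. These balls are the $R$-components of $U$.

Every vertex is within $10R$ of $A$. So each connected component of $Z\setminus U$ is finite, and with finitely many exceptions it is a path of length at most $20R$. A ball of $U$ which contains no exceptional vertex is a union of paths of length $2R$ meeting only at its centre. A path which crosses such a ball from one component of $Z\setminus U$ to another has length at least $4R$. Hence all but finitely many connected components of $Z\setminus U$ are also $R$-components, and the union of the others is finite. So the asymptotic dimension is at most one. It is not zero, because $Z$ contains a ray.

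For (2), consider a ball of radius $R$ in $Z_n$. It meets at most $\min\{18^{R/L_n+2},9N_n\}$ of the subdivided edges, and contains at most $4R+3$ vertices of each. If $L_n\geq R^{1-\alpha}$ then $R/L_n\leq R^\alpha$. Otherwise
\[
\log N_n\leq L_n^{1/\beta}\leq R^{(1-\alpha)/\beta}=R^\alpha .
\]
In either case the ball has at most $(4R+3)18^{R^\alpha+2}$ vertices. A ball of radius $R$ in $Z$ contains at most $2R+1$ points of the ray and meets at most $2R+1$ of the graphs $Z_n$. Its intersection with each of these lies in a ball of radius $R$ in $Z_n$, and (2) follows.

A space of bounded geometry and finite asymptotic dimension has property A \cite{HR}. A coarse embedding of $Z$ in a countable group would be an $S$-map with fibres of bounded cardinality, which (3) excludes.
\end{proof}

Thus the Johnson class of $Z$ vanishes, as do the asymptotically invariant cohomology groups of \cite{BNW} in positive degrees, although $Z$ is not a subspace of any exact group. The proof also shows that no infinite subfamily of the graphs $Z_n$ coarsely embeds in a countable group.

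\section{The translation invariant}

Proposition \ref{graph} makes no reference to groups, and it applies equally to the weaker structures introduced in \cite{BNWtrans}. We recall what we need from that paper.

A \emph{partial translation} of a metric space $X$ is a partial bijection $t\subseteq X\times X$ on which the distance is bounded. The \emph{translation invariant} $\kappa_X(R)$ is a positive integer. It equals $1$ precisely when there are a finite set $\mathcal T$ of disjoint partial translations and a set $\Sigma$ of partial bijections of $X$ such that:
\begin{enumerate}
\item[(i)] every pair $(x,y)$ with $d(x,y)<R$ lies in some $t\in\mathcal T$;
\item[(ii)] if $(x,y)\in t\in\mathcal T$, and $\sigma\in\Sigma$ is defined at $x$ and $y$, then $(\sigma x,\sigma y)\in t$;
\item[(iii)] if $(x,y),(x',y')\in t\in\mathcal T$, then $\sigma x=x'$ and $\sigma y=y'$ for some $\sigma\in\Sigma$;
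\item[(iv)] for all $x,x'$ there is at most one $\sigma\in\Sigma$ with $\sigma x=x'$.
\end{enumerate}
It is shown in \cite{BNWtrans} that $\kappa_X$ is identically $1$ if $X$ has an injective coarse embedding in a countable group. This obstruction detects our expanders.

\begin{thm}\label{kappa}
Let $X$ be a coarse disjoint union of the graphs in Corollary \ref{expander}. Then $\kappa_X(R)>1$ for every $R>1$.
\end{thm}

\begin{proof}
Suppose that $\mathcal T$ and $\Sigma$ satisfy (i)--(iv). Put $k=\max\{2,|\mathcal T|\}$, and choose one of the graphs $X(N,g,K)$ with $K\geq k$. Label each directed edge of the underlying Ramanujan graph $Y$ by the element of $\mathcal T$ which contains it. Let $W$ be the set of words read along those walks whose endpoints are adjacent in $X(N,g,K)$. This defines a $k$-pattern which accepts all such walks. We will show that it is sparse, contradicting Proposition \ref{graph}.

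Let $(x_0',\dots,x_r')$ be an accepted walk. It has the same labels as a walk $(x_0,\dots,x_r)$ with adjacent endpoints, and $(x_0,x_r)\in t$ for some $t\in\mathcal T$ by (i). By (iii) there are $\sigma_i\in\Sigma$ taking $(x_{i-1},x_i)$ to $(x_{i-1}',x_i')$. Both $\sigma_i$ and $\sigma_{i+1}$ take $x_i$ to $x_i'$, so by (iv) all the $\sigma_i$ are equal. Now (ii) gives $(x_0',x_r')\in t$.

The elements of $\mathcal T$ are partial bijections, so the accepted walks starting at a given vertex have at most $k$ possible last vertices. By (\ref{heat}) and (\ref{numbers}), the proportion of walks accepted is at most $k(N^{-1}+\lambda^r)\leq2k^{-20}\leq k^{-19}$, as required.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BY} A. Bernshteyn and J. Yu, \emph{Large-scale geometry of Borel graphs of polynomial growth}, arXiv:2302.04727.

\bibitem{TW2} \'E. Bonnet, C. Geniet, E. J. Kim, S. Thomass\'e and R. Watrigant, \emph{Twin-width II: small classes}, Combinatorial Theory \textbf{2} (2022).

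\bibitem{TW7} \'E. Bonnet, C. Geniet, R. Tessera and S. Thomass\'e, \emph{Twin-width VII: groups}, arXiv:2204.12330.

\bibitem{BNWtrans} J. Brodzki, G. A. Niblo and N. J. Wright, \emph{Property A, partial translation structures and uniform embeddings in groups}, J. Lond. Math. Soc. \textbf{76} (2007), 479--497.

\bibitem{BNW} J. Brodzki, G. A. Niblo and N. J. Wright, \emph{A cohomological characterisation of Yu's property A for metric spaces}, Geom. Topol. \textbf{16} (2012), 391--432.

\bibitem{DGLY} A. N. Dranishnikov, G. Gong, V. Lafforgue and G. Yu, \emph{Uniform embeddings into Hilbert space and a question of Gromov}, Canad. Math. Bull. \textbf{45} (2002), 60--70.

\bibitem{EG} L. Esperet and U. Giocanti, \emph{Optimization in graphical small cancellation theory}, Discrete Math. \textbf{347} (2024).

\bibitem{Gromov} M. Gromov, \emph{Random walk in random groups}, Geom. Funct. Anal. \textbf{13} (2003), 73--146.

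\bibitem{HR} N. Higson and J. Roe, \emph{Amenable group actions and the Novikov conjecture}, J. Reine Angew. Math. \textbf{519} (2000), 143--153.

\bibitem{LPS} A. Lubotzky, R. Phillips and P. Sarnak, \emph{Ramanujan graphs}, Combinatorica \textbf{8} (1988), 261--277.

\bibitem{Ollivier} Y. Ollivier, \emph{On a small cancellation theorem of Gromov}, Bull. Belg. Math. Soc. Simon Stevin \textbf{13} (2006), 75--89.

\bibitem{Osajda} D. Osajda, \emph{Small cancellation labellings of some infinite graphs and applications}, Acta Math. \textbf{225} (2020), 159--191.

\bibitem{TD} R. Tucker-Drob, \emph{Obstructions to coarse universality for finitely generated groups}, arXiv:2607.00963.

\bibitem{Yu} G. Yu, \emph{The coarse Baum--Connes conjecture for spaces which admit a uniform embedding into Hilbert space}, Invent. Math. \textbf{139} (2000), 201--240.

\end{thebibliography}

\end{document}
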